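# Complete Descriptions of the Codeword Polytopes of Nonbinary Single Parity-Check Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the facets of the codeword polytope of a single parity-check (SPC) code of length $d$ under the constant-weight embedding. For every finite field, and more generally every abelian group, of order $q$, we show that the facets for all large lengths arise from those for length $\max(3,q-1)$ by an explicit extension rule. In each facet other than a simplex constraint, all but at most $q-2$ blocks of coefficients are translates of one subadditive function. In characteristic two the bound improves to $q/2-1$, which is attained for all $q\ge16$. We also prove the three conjectures of Rosnes and Helmling: a valid building block class is facet-defining if and only if it is symmetric, and their descriptions over $\mathbb F_5$ and $\mathbb F_7$ are complete and irredundant for every $d\ge3$. These proofs use no computer calculations. It follows that their adaptive linear programming decoder is exact over both fields.

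## I. Introduction

A linear programming (LP) decoder [1], [2] optimizes over an intersection of polytopes, one for each parity check. Each is the convex hull of an embedded SPC code. Adaptive LP (ALP) decoding [3] avoids auxiliary variables by generating the facets of these polytopes on demand, so it requires knowing the facets. In the binary case they are classical [4].

Rosnes and Helmling [5] constructed inequalities over every prime field from *building block classes*. They proved that valid almost doubly-symmetric classes give facets, and that their description is complete over $\mathbb F_3$ [5, Thm. 3]. They left three conjectures:

1. A valid class is facet-defining exactly when it is symmetric (checked for $p\le19$).
2. Their description over $\mathbb F_5$ is complete and irredundant (checked for $d\le5$).
3. Their description over $\mathbb F_7$ is complete and irredundant (checked for $d\le4$).

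The same polytopes occur in phylogenetics, where the facets were determined for the group $\mathbb Z_2^2$ by Mauhar, Rusinko, and Vernon [6] and for $\mathbb Z_3$ by Dinu and Vodička [7]. We know of no proved facet description, valid for all lengths, over an alphabet with more than four symbols. A finiteness theorem for the associated toric ideals, rather than the facets, is due to Michałek and Ventura [8].

In this work, we reduce the facet problem over any finite abelian group to a single bounded length, and we prove all three conjectures. The use of subadditive functions and of perturbations of tight relations goes back to Gomory's work on group polyhedra [9]. The cone of subadditive functions and its connection with numerical semigroups are due to Kunz [10]; see also [11].

Section II fixes notation, and Section III proves the structure theorem. Section IV settles the first conjecture, and Section V the other two. Section VI treats characteristic two, including a description for $\mathbb F_8$. That description is our only result that relies on a published computation. Section VII gives the consequences for decoding, and Section VIII states what remains open.

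## II. Notation and Background

### A. Codes and Polytopes

Let $G$ be an abelian group of order $q\ge2$, let $d\ge3$, and write $[d]=\{1,\dots,d\}$. For a *target* $b\in G$, put
$$\mathcal C_d(b)=\{c\in G^d: c_1+\dots+c_d=b\}.$$
A word $c$ is embedded as the $0/1$ vector with $x_{i,g}=1$ if and only if $c_i=g$. Let $\mathcal P_d(b)$ be the convex hull of the embedded words of $\mathcal C_d(b)$, and let $\mathcal P_d=\mathcal P_d(0)$. The elements of $\mathcal C_d(0)$ are the *codewords*.

Translating words by $s\in G^d$ permutes the coordinates $x_{i,g}$ and maps $\mathcal P_d(b)$ onto $\mathcal P_d(b+\sum s_i)$. Over a field, an SPC code with arbitrary nonzero check coefficients likewise gives a coordinate permutation of $\mathcal P_d$.

The *simplex constraints* are $x_{i,g}\ge0$ and $\sum_gx_{i,g}=1$. A facet is *trivial* if it is defined by some $x_{i,g}\ge0$.

### B. Tuples and Perturbations

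A *tuple* $f=(f_1,\dots,f_d)$ consists of *blocks* $f_i:G\to\mathbb R$. The *cost* of a word is $f(c)=\sum_if_i(c_i)$. Put
$$h(y)=\min\{f(c):c\in\mathcal C_d(y)\},\qquad T=h(b).$$
We identify $f$ with the inequality $\sum_{i,g}f_i(g)x_{i,g}\ge T$, which is valid for $\mathcal P_d(b)$. A word of sum $b$ and cost $T$ is *tight*. A *perturbation* of $f$ is a tuple that is constant on the tight words of $f$.

**Lemma 1.** *We have $\dim\mathcal P_d(b)=d(q-1)$. A tuple $f$ with a nonconstant block defines a facet if and only if every perturbation $\delta$ has the form $\delta_i=\lambda f_i+\gamma_i$ with constants $\lambda,\gamma_i$.*

*Proof.* Suppose that $\delta$ is constant on $\mathcal C_d(b)$. For $i\ne j$ and any $x,y,a\in G$, some word of $\mathcal C_d(b)$ has $c_i=x$ and $c_j=y+a$. Hence
$$\delta_i(x+a)-\delta_i(x)=\delta_j(y+a)-\delta_j(y).$$
The left side is thus independent of $x$, and its sum over $x$ is zero. So all blocks of $\delta$ are constant. Both claims follow by linear algebra. ∎

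In particular, a facet determines its tuple up to a positive factor and additive constants.

Call $f$ *saturated* if it has a nonconstant block and, for all $i$ and $g$, some tight word has $c_i=g$. A facet is nontrivial exactly when its tuple is saturated.

Call $f$ *normalized* if $f_i(0)=0=\min f_i$ for all $i$. This can be arranged by adding constants and translating, which may change the target. If a normalized $f$ defines a facet, every perturbation with all $\delta_i(0)=0$ is a multiple of $f$.

## III. The Structure of the Facets

### A. Regular and Exceptional Blocks

Let $\mathcal K_G$ be the cone of functions $\pi:G\to\mathbb R$ with $\pi(0)=0$ and $\pi(a+a')\le\pi(a)+\pi(a')$. Its members are nonnegative, because $G$ is finite. The *modulus* of a block $\varphi$ is
$$\pi(a)=\max_g\,\bigl(\varphi(g+a)-\varphi(g)\bigr).$$
It lies in $\mathcal K_G$, and its zero set $\ker\pi$ is the group of periods of $\varphi$. Each member of $\mathcal K_G$ is its own modulus.

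**Lemma 2.** *All blocks of a saturated tuple have the same modulus $\pi\neq0$, and*
$$h(b-a)=T-\pi(a)\qquad(a\in G).\tag{1}$$

*Proof.* Let $\pi_i$ be the modulus of $f_i$. Adding $a$ to position $i$ of a cheapest word of sum $b-a$ gives $T\le h(b-a)+\pi_i(a)$. Conversely, choose $g$ attaining $\pi_i(a)$ and a tight word with $c_i=g+a$. Replacing $c_i$ by $g$ gives $h(b-a)\le T-\pi_i(a)$. ∎

A block is *regular* if it is a translate of $\pi$ plus a constant, and *exceptional* otherwise. In a normalized saturated tuple, (1) gives
$$0\le f_i\le\pi\le\pi(b)=T.$$
So $T>0$ and $b\ne0$. Moreover, $f_i$ is then regular exactly when $f_i=\pi$.

**Lemma 3.** *A saturated tuple has at most $q-2$ exceptional blocks.*

*Proof.* Normalize $f$. For $J\subseteq[d]$, put
$$h_J(y)=\min\Bigl\{\pi(a)+\sum_{i\in J}f_i(c_i):a+\sum_{i\in J}c_i=y\Bigr\}.$$
The element $a$ can be added to any position at an extra cost of at most $\pi(a)$. Hence $h_J\ge h$. The set $Y_J=\{y:h_J(y)=h(y)\}$ increases with $J$, and $Y_\emptyset$ contains $0$ and $b$.

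Suppose that $Y_J\ne G$. Among the words whose sum is outside $Y_J$, choose $c$ of least cost and, subject to that, with fewest nonzero symbols. If its sum is $y$, then $f(c)=h(y)$. Since $y\notin Y_J$, we have $c_i\ne0$ for some $i\notin J$. Setting $c_i$ to zero does not increase the cost, so $y-c_i\in Y_J$. Therefore
$$h_{J\cup\{i\}}(y)\le h(y-c_i)+f_i(c_i)\le f(c)=h(y).$$
Thus adding $i$ to $J$ enlarges $Y_J$. It follows that $Y_J=G$ for some $J$ with $|J|\le q-2$.

For this $J$, let $i\notin J$ and $g\in G$. Absorbing $a$ in a position other than $i$ gives
$$T\le f_i(g)+h_J(b-g)=f_i(g)+T-\pi(g).$$
Hence $f_i=\pi$. ∎

### B. Changing the Length

Suppose that all blocks have modulus $\pi$, that $f_j=\pi$, and that $c$ is tight. Replacing $(c_i,c_j)$ by $(c_i+c_j,0)$ cannot increase the cost. The new word is therefore tight, and
$$f_i(c_i+c_j)=f_i(c_i)+\pi(c_j).$$
We call this *merging* position $j$ into position $i$.

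**Lemma 4.** *Let all blocks of $f$ have modulus $\pi\ne0$, and let $f^+=(f_1,\dots,f_d,\pi)$ have the same target. If $f$ defines a nontrivial facet, so does $f^+$. The converse holds if $f$ has a regular block.*

*Proof.* Both tuples have the same function $h$. If $f$ is saturated, (1) shows that $(c,a)$ is tight for $f^+$ whenever $c$ is a cheapest word of sum $b-a$. So $f^+$ is saturated. Conversely, saturation passes from $f^+$ to $f$: merge position $d+1$ into a position other than the one under consideration.

Let $f$ define a nontrivial facet, and let $\delta$ be a perturbation of $f^+$. Its first $d$ blocks form a perturbation of $f$, so they equal $\lambda f_i$ up to constants. The words $(c,a)$ above then give $\delta_{d+1}=\lambda\pi$ up to a constant. By Lemma 1, $f^+$ defines a facet.

For the converse, we may assume $f_d=\pi$. Let $\delta$ be a perturbation of $f$ with $\delta_d(0)=0$. We claim that
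$$f_1(g+a)=f_1(g)+\pi(a)\ \Longrightarrow\ \delta_1(g+a)=\delta_1(g)+\delta_d(a).\tag{2}$$
Take a tight word of $f$ with $c_1=g+a$, and merge position $d$ into position $2$. Changing $(c_1,c_d)$ from $(g+a,0)$ to $(g,a)$ then gives another tight word. This proves (2).

Now merge the last position of any tight word of $f^+$ into position $1$. By (2), this does not change the value of $(\delta,\delta_d)$. So $(\delta,\delta_d)$ is a perturbation of $f^+$, and $\delta$ is a multiple of $f$ up to constants. ∎

Let $\kappa(G)$ be the largest number of exceptional blocks in a nontrivial facet of any length $d\geq3$. A *$k$-seed* is a nontrivial facet of $\mathcal P_{\max(3,k+1)}$ whose exceptional blocks are exactly the first $k$. Its *index* is $[G:\ker\pi]$. Let $n_{r,k}$ count the $k$-seeds of index $r$, up to translation by codewords.

**Theorem 1.** *We have $\kappa(G)\le q-2$, and the following hold.*

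1. *For $k<d$, the nontrivial facets of $\mathcal P_d$ with $k$ exceptional blocks are exactly those obtained from a $k$-seed by appending copies of its modulus, permuting positions, and translating by a codeword.*
2. *A facet with $d$ exceptional blocks becomes a $d$-seed when its modulus is appended.*
3. *For $d\ge\max(3,\kappa(G)+1)$, the facets in Part 1 and the simplex constraints describe $\mathcal P_d$ completely. The number of nontrivial facets is*
$$\sum_{r\mid q}\ \sum_{k=0}^{\kappa(G)}n_{r,k}\binom dk r^{d-1}.\tag{3}$$

*Proof.* The bound is Lemma 3. A regular block can be made equal to $\pi$ by a codeword translation and the addition of a constant. Parts 1 and 2 thus follow from Lemma 4. It remains to count.

Suppose that $f$ and its translate by $s\in G^d$ are both saturated for target $0$. By (1), their functions $h$ agree up to a constant. They also differ by translation by $\sum s_i$. Hence $\sum s_i\in\ker\pi$, and changing $s_1$ by a period makes $s$ a codeword. Consequently:

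> (∗) The blocks of a nontrivial facet, each given up to translation and an additive constant, determine the facet up to translation by a codeword.

A codeword $s$ fixes a facet exactly when all $s_i\in\ker\pi$. So each orbit has $r^{d-1}$ elements. By Part 1 and (∗), there are $n_{r,k}$ orbits of index $r$ for each set of $k$ exceptional positions. ∎

### C. Two Families of Facets

Call $\pi\in\mathcal K_G$ *symmetric* if, for some $b$, we have $\pi(a)+\pi(b-a)=\pi(b)$ for all $a$.

**Proposition 1.** *The nontrivial facets of $\mathcal P_d$ with at most one exceptional block are exactly*
$$\sum_{i\ne j}\sum_g\pi(g-s_i)\,x_{i,g}\ \ge\ \sum_g\pi(s_j-g)\,x_{j,g},\tag{4}$$
*where $j\in[d]$, $s$ is a codeword, and $\pi$ spans an extreme ray of $\mathcal K_G$. There is no exceptional block if and only if $\pi$ is symmetric.*

*Proof.* By Lemma 4, we may take $d=3$ and $f_2=f_3=\pi$. Saturation and merging force $f_1(g)=T-\pi(-g)$.

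Conversely, for any nonzero $\pi\in\mathcal K_G$, the tuple $(-\pi(-\,\cdot),\pi,\pi)$ is saturated. Its tight words are the words $(-a-a',a,a')$ with $\pi(a)+\pi(a')=\pi(a+a')$. Taking $a=0$ or $a'=0$ shows that its perturbations vanishing at $0$ have the form $(-\varepsilon(-\,\cdot),\varepsilon,\varepsilon)$. The remaining condition is
$$\pi(a)+\pi(a')=\pi(a+a')\ \Longrightarrow\ \varepsilon(a)+\varepsilon(a')=\varepsilon(a+a').\tag{5}$$
The solutions of (5) are just the multiples of $\pi$ exactly when $\pi$ is extreme. Finally, $-\pi(-\,\cdot)$ is regular exactly when $\pi$ is symmetric. ∎

The symmetric extreme functions are those that describe the nontrivial facets of Gomory's master group polyhedra [9]. The next construction gives facets with more exceptional blocks.

**Lemma 5.** *Let $Z_1,\dots,Z_d\subseteq G$ contain $0$, with $Z_d=\{0\}$, and suppose that*
$$\sum_{j\ne i}Z_j=G\setminus(b-Z_i)\qquad\text{for all }i.$$
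*Suppose also that $\psi=0$ is the only function on $G\setminus\{b\}$ with $\psi(\sum z_i)=\sum\psi(z_i)$ for all $z_i\in Z_i$. Then the indicator functions of the sets $G\setminus Z_i$ define a nontrivial facet of $\mathcal P_d(b)$. Block $i$ is exceptional exactly when $|Z_i|\ge2$.*

*Proof.* The first hypothesis shows that $T=1$ and that every $g\notin Z_i$ occurs in position $i$ of a tight word. Any choice of $z_i\in Z_i$ for $i<d$ is completed to a tight word by position $d$, and $(b,0,\dots,0)$ is tight. So the tuple is saturated. Its modulus is $f_d$, which gives the last claim.

Let $\delta$ be a perturbation. After subtracting constants and a multiple of $f$, we may assume that $\delta_i(0)=0$ and that $\delta$ vanishes on tight words. With $\psi(y)=-\delta_d(b-y)$, we have $\sum\delta_i(z_i)=\psi(\sum z_i)$. Thus $\delta_i=\psi$ on $Z_i$, and the second hypothesis gives $\psi=0$. A tight word has exactly one symbol outside its set $Z_i$, so $\delta=0$. ∎

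We write $[u,v]$ for the integers from $u$ to $v$, read modulo $p$.

**Proposition 2.** *For every prime $p\ge7$, we have $(p-3)/2\le\kappa(\mathbb F_p)\le p-2$.*

*Proof.* Write $p=2r+7$ and take $b=-1$. Apply Lemma 5 to
$$A=\{0,1,r+3\},\qquad B=\{0,1,2,r+4\},$$
$r$ copies of $\{0,1\}$, and $\{0\}$. The first hypothesis follows from
$$\begin{aligned}
A+[0,r]&=[0,r+1]\cup[r+3,2r+3],\\
B+[0,r]&=[0,r+2]\cup[r+4,2r+4],\\
A+B&=[0,3]\cup[r+3,r+5].
\end{aligned}$$
Indeed, the last line gives $A+B+[0,r]=[0,p-2]$ and, if $r\ge1$, also $A+B+[0,r-1]=[0,p-3]$.

For the second hypothesis, put $s=\psi(1)$. We obtain successively $\psi(2)=2s$, $\psi(r+3)=(r+3)s$, and $\psi(r+4)=(r+4)s$. Then $0=\psi(0)=\psi(r+3)+\psi(r+4)=ps$, so $\psi=0$. The facet has $r+2=(p-3)/2$ exceptional blocks. ∎

## IV. Facet-Defining Building Block Classes

We first restate the construction of [5]. Let $\boldsymbol m\in\{0,1\}^p$ with $m_0=0$. Define $t(j)=j+pm_j$ for $0\le j<p$, regarded as a function on $\mathbb F_p$. Let $\sigma$ be its maximizer and put $T=t(\sigma)$. By [5, Lem. 8], the class of $\boldsymbol m$ gives the inequalities
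$$\sum_{i,g}\bigl(t(g+k_i)-t(k_i)\bigr)x_{i,g}\le(d-1)T-\sum_it(k_i),\qquad\sum_ik_i=(d-1)\sigma.\tag{6}$$
Put $u(g)=T-t(\sigma+g)$. Modulo the simplex equations, the inequalities (6) are the translates of
$$\sum_iu(c_i)\ge T\qquad(c\in\mathcal C_d(-\sigma)).\tag{7}$$
Equality holds in (7) for $(-\sigma,0,\dots,0)$.

The class is *valid* if and only if these inequalities hold for every $d$ [5, Thm. 2]. It is *symmetric* if and only if $t(j)+t(\sigma-j)=T$ for all $j$ [5, Lem. 7].

**Theorem 2.** *Let $p$ be any prime and $d\ge3$. The inequalities of a valid class define facets of $\mathcal P_d$ if and only if the class is symmetric.*

The main step is the following lemma, which does not need $m_j\le1$.

**Lemma 6.** *Let $t\in\mathcal K_{\mathbb F_p}$ be symmetric and integer-valued, with $t(j)\equiv j\pmod p$ for all $j$. If $t(j)+t(-j)=p$ for some $j$, then $t$ is extreme.*

*Proof.* Let $A$ be the set of values of $t$, and put $T=\max A$ and $F=T-p$. By subadditivity, $S=A+p\mathbb Z_{\ge0}$ is closed under addition. (The set $A$ is the Apéry set of the numerical semigroup $S$ with respect to $p$.) Symmetry gives
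$$x\in S\iff F-x\notin S\qquad(x\in\mathbb Z).\tag{8}$$
Hence $A=\{s\in S:T-s\in S\}$. In particular, if $s,s'\in S$ and $s+s'\in A$, then $s,s'\in A$.

Regard a solution $\varepsilon$ of (5) as a function on $A$. It satisfies $\varepsilon(s+s')=\varepsilon(s)+\varepsilon(s')$ whenever $s,s'\in S$ and $s+s'\in A$. By hypothesis, there is $n\in A$ with $0<n<p$ and $p-n\in S$. Subtracting a multiple of $t$, we may assume $\varepsilon(n)=0$. We must show that $\varepsilon=0$.

By (8), $F+n\in S$. Since $T-(F+n)=p-n\in S$, we get $F+n\in A$. For a residue $\rho$ modulo $n$, let $w_\rho$ be the least element of $S$ in that class. Then $w_\rho-n\notin S$, so $F+n-w_\rho\in S$. Both $w_\rho$ and $F+n-w_\rho$ therefore lie in $A$.

Put $\phi(\rho)=\varepsilon(w_\rho)$. Each $s\in A$ is some $w_\rho$ plus a nonnegative multiple of $n$, so $\varepsilon(s)=\phi(s\bmod n)$. Splitting $w_\rho$ off $F+n$ and off $T$ gives
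$$\phi(\rho)+\phi(F-\rho)=\phi(F),\qquad \phi(\rho)+\phi(F+p-\rho)=\phi(F+p).$$
Thus $\phi(x+p)-\phi(x)$ is constant on $\mathbb Z_n$. Summing over $x$ shows that the constant is zero. As $\gcd(p,n)=1$, the function $\phi$ is constant, and $\phi(0)=0$. ∎

*Proof of Theorem 2.* Suppose that (7) defines a facet, and put $b=-\sigma$. The facet is nontrivial, because all its blocks are nonconstant. Its modulus satisfies $\pi\ge u$. Validity for length $d+1$ gives $u(a)+h(b-a)\ge T$, so $u\ge\pi$ by (1). Hence $u=\pi$ is subadditive and $h=u$. Now (1) reads $u(a)+u(b-a)=T$, which is the symmetry of the class.

Conversely, let the class be valid and symmetric. Then $u(g)=t(-g)$, and (7) for length $3$ gives
$$t(x)+t(y)\ge T-t(\sigma-x-y)=t(x+y).$$
So the inequalities have the form (4) with $\pi=u$, and it suffices to show that $t$ is extreme.

For $p=2$, the cone is a single ray. For odd $p$, Lemma 6 applies unless each pair $\{j,p-j\}$ with $0<j<p$ contains an index at which $\boldsymbol m$ equals $1$. Assume the latter, and define $A,S,F$ as in the proof of Lemma 6.

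The nonnegative integers outside $S$ are the $j$ with $m_j=1$, so there are at least $(p-1)/2$ of them. By (8), there are exactly $(F+1)/2$. Since $F\le p-1$, we obtain $F=p-2$, and each pair has exactly one member in $S$. As $F\notin S$, we get $2\in S$. Now $T=2p-2$ is a sum of twos, so $A=\{0,2,\dots,2p-2\}$. A solution of (5) is determined by its value at $2\in A$. Hence $t$ is extreme. ∎

## V. Explicit Descriptions for $p=5$ and $p=7$

We write a function on $\mathbb F_p$ as its list of values at $0,\dots,p-1$. Let $\Pi_p$ consist of the functions $g\mapsto\pi(\lambda g)$ with $\lambda\ne0$. For $p=5$, here $\pi$ is $(0,1,2,3,4)$ or $(0,4,3,2,6)$. For $p=7$, it is one of
$$\begin{aligned}
\pi_1&=(0,1,2,3,4,5,6), & \pi_2&=(0,4,8,5,2,6,10),\\
\pi_3&=(0,6,5,4,3,2,8), & \pi_4&=(0,9,4,6,8,3,12),\\
\pi_5&=(0,5,3,8,6,4,9).
\end{aligned}$$

**Theorem 3.** *Let $d\ge3$.*

1. *Over $\mathbb F_5$, the nontrivial facets of $\mathcal P_d$ are exactly the inequalities (4) with $\pi\in\Pi_5$. There are $8\cdot5^{d-1}$ of them.*
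2. *Over $\mathbb F_7$, they are exactly the inequalities (4) with $\pi\in\Pi_7$ and the inequalities*
$$\sum_{g\in s_j+D}x_{j,g}\ \le\ \sum_{g\in s_l-D}x_{l,g}+\sum_{i\ne j,l}(1-x_{i,s_i}),\tag{9}$$
*where $j\ne l$, $s$ is a codeword, and $D=\pm\{1,2,4\}$. There are $\bigl(24+6d+4\binom d2\bigr)7^{d-1}$ of them.*

*In particular, Conjectures 2 and 3 of [5] hold.*

*Proof.* The two functions for $p=5$ and the functions $\pi_1,\dots,\pi_4$ are dilates of the functions $t$ of the valid symmetric classes in [5, Sec. VI]. They give facets by Theorem 2.

The function $\pi_5$ is subadditive and not symmetric. It is additive on $1+2$, $2+2$, $2+4$, $1+5$, and $5+5$. These five relations determine it up to scale, so it is extreme.

The inequalities (9) come from Proposition 2 with $r=0$, by Lemma 4 and symmetry. The counts follow from (3), since the functions in $\Pi_p$ are pairwise nonproportional. Appendix A shows that there are no other nontrivial facets.

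To compare with [5] for $p=7$, negate the building blocks given there. Up to translations and constants, the blocks of their facets $\Theta_5$ become those of (4) with $\pi(g)=\pi_5(4g)$. The blocks of their facets $\Theta_6$ become those of (9). By (∗), the two lists agree. Finally, all $dp$ simplex inequalities define facets for odd $p$ [5, Prop. 1]. ∎

## VI. The Case $q=2^m$

In characteristic two, the number of exceptional blocks can be bounded sharply.

**Theorem 4.** *For $q=2^m$, we have $\kappa(\mathbb F_q)\le q/2-1$, with equality for $q\ge16$. In particular, for fixed $q\ge16$, the polytope $\mathcal P_d$ has $\Theta(d^{q/2-1}q^d)$ facets.*

*Proof.* See Appendix B. ∎

For $q=8$, a complete description was conjectured in [12]. Theorem 4 reduces the problem to length four. We use the computer enumeration reported in [5, Sec. IX], according to which $\mathcal P_4$ has $35928$ facets over $\mathbb F_8$.

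**Corollary 1.** *Over $\mathbb F_8$, for every $d\ge3$, the nontrivial facets of $\mathcal P_d$ are the following. Here $V$ runs over the seven additive subgroups of order four.*

1. *The $7\cdot2^{d-1}$ inequalities (4) with $\pi=0$ on $V$ and $\pi=1$ off $V$.*
2. *The $7d\cdot8^{d-1}$ inequalities (4) with $\pi=2$ on $V\setminus\{0\}$ and $\pi=1$ off $V$.*
3. *The $7\binom d2 8^{d-1}$ inequalities obtained by permuting and translating those of Lemma 5 with $Z_1=Z_2=\{0,e_1,e_2,e_3\}$, all other $Z_i=\{0\}$, and $b=e_1+e_2+e_3$, where $e_1,e_2,e_3$ is a basis over $\mathbb F_2$.*

*Proof.* In the first family, (5) forces $\varepsilon$ to vanish on $V$ and to be constant off $V$. The function $\pi$ is symmetric and has index $2$.

In the second family, each nonzero element of $V$ is the sum of either of two complementary pairs of elements outside $V$. So (5) forces $\varepsilon$ to be constant off $V$, and then to be a multiple of $\pi$. This $\pi$ is not symmetric, since it has three maximizers and only one zero.

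In the third family, $Z_1+Z_2=G\setminus\{b\}$ and $b+Z_1=G\setminus Z_1$. Also $2\psi(e_i)=\psi(0)=0$, so Lemma 5 applies. The $56$ affinely independent quadruples form seven translation classes.

Thus all three families consist of facets, in the stated numbers. For $d=4$ they contain $35896$ facets.

The $32$ inequalities $x_{i,g}\ge0$ also define facets of $\mathcal P_4$. Indeed, Lemma 1 for length three shows that a perturbation is constant in each block other than $i$, and hence constant off $g$ in block $i$.

This accounts for all $35928$ facets. Since $\kappa(\mathbb F_8)\le3$, Theorem 1 gives the claim for every $d\geq 3$. ∎

## VII. Adaptive Linear Programming Decoding

By Theorem 3, the ALP decoder of [5], run with all the inequality families given there, solves the LP decoding problem of [2] exactly for every linear code over $\mathbb F_5$ or $\mathbb F_7$ with check degrees at least three. Its dynamic program also extends to every alphabet.

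**Corollary 2.** *For fixed $G$, one can decide with $O(d)$ arithmetic operations whether a point $x$ lies in $\mathcal P_d$. If it does not, one obtains a violated simplex constraint or facet.*

*Proof.* We may assume $d>\kappa(G)$. First check the simplex constraints. Then consider each of the finitely many seeds, normalized with target $b$ and right-hand side $T$. It generates the inequalities
$$\sum_{i,g}\varphi_i(g+s_i)x_{i,g}\ge T,\qquad\sum_is_i=b,$$
where $(\varphi_i)$ is any arrangement of its $k$ exceptional blocks and $d-k$ copies of $\pi$.

Minimize the left side by dynamic programming over $i$. The state consists of $s_1+\dots+s_i$ and the set of exceptional blocks already placed. There are $q2^k$ states, independently of $d$. ∎

For $p=7$, this needs at most $28$ states and removes the loops over exceptional positions used in [5].

## VIII. Conclusion and Future Work

Over every finite abelian group, finitely many seeds determine the facets of the SPC codeword polytopes of all large lengths. We found all seeds for $\mathbb F_5$, $\mathbb F_7$, and, using a published count, $\mathbb F_8$. We also characterized the facet-defining valid building block classes for all primes.

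For larger fields, Theorem 1 reduces the description to a finite enumeration, which we have not carried out. The number of facets over $\mathbb F_p$ is $\Theta(d^{\kappa(\mathbb F_p)}p^d)$. For $p\ge11$, we have determined the exponent only to within a factor of about two, and its exact value remains open.

## Appendix A: Completeness in Theorem 3

Let $p\in\{5,7\}$, and let $f$ define a nontrivial facet. By Lemma 4 and (∗), we may append regular blocks and so assume that there are at least four of them. Normalize $f$ with $T=1$. Put
$$Z_i=f_i^{-1}(0),\qquad Z=\sum_iZ_i.$$
Then $b\notin Z$. We may multiply all symbols by a unit, and we may translate each block so that any chosen element of $Z_i$ becomes $0$.

Represent symbols by $0,\dots,p-1$. An *entry* is a nonzero symbol together with its position. The *type* of a word is the multiset of the symbols of its entries. A type *occurs* if some tight word has that type. A word is *reduced* if no nonempty set of its entries has sum zero.

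### A. The Reduced Types

Let $b=p-1$. The type of a reduced word of sum $b$ is either an integer partition of $p-1$ or one of the following *wrapping* types:
$$p=5:\quad333;\qquad\qquad p=7:\quad553,\ 5555,\ 544,\ 4441,\ 44444.$$

To see this, suppose that the integer sum is at least $2p-1$. No proper nonempty set of entries has sum $0$ or $b$ modulo $p$. In particular, the symbol $p-1$ is absent.

For $p=7$, the type contains none of $52$, $51$, $43$, $42$, $33$, $554$, $411$. If it contains a $5$, it is therefore $553$, $5555$, or $544$. If it contains a $4$ but no $5$, it is $4441$ or $44444$. Otherwise its ones and twos total at least $10$. Some of them then total $6$ or $7$, which is impossible.

For $p=5$, a $3$ excludes $1$ and $2$, giving $333$. A type consisting of ones and twos would have a partial sum $4$ or $5$.

### B. The Case $|Z|\le(p+1)/2$

Every subset of $\mathbb F_5$ is an arithmetic progression. The subsets of $\mathbb F_7$ that are not progressions are the translates of $\pm\{1,2,4\}$ and $\pm\{0,1,2,4\}$. We can therefore choose the normalization so that
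$$Z\cap(-Z)=\{0\}.$$
Multiplying by a unit, we also arrange $b=p-1$.

If the sums of two words of cost zero add up to zero, then neither word has any entries. Indeed, both sums lie in $Z\cap(-Z)$ and so vanish. Each symbol is then the negative of the sum of the others in its word, so it too lies in $Z\cap(-Z)$.

It follows that tight words are reduced, since a zero-sum set of entries in a tight word must have cost zero. We also obtain an exchange principle:

> (E) From the entries of two tight words, counted with multiplicity, one cannot form two words of sum $b$ and have entries left over.

The two new words would cost at least $2$, so the leftover entries would have cost zero and sum zero.

If no wrapping type occurs, the tuple with every block $(0,1,\dots,p-1)$ is a perturbation. Then $f$ is a multiple of it. Assume from now on that a wrapping type occurs.

For $p=5$, the type $333$ excludes every type containing $11$, since two words of type $31$ could be formed. Only $4$, $31$, $22$, and $333$ remain. The tuple with every block $(0,4,3,2,6)$ is then a perturbation, and we are done.

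Let $p=7$. By (E), the two types in a row of the following table cannot both occur. The notation $X|Y$ means that $X$ is taken from the first word and $Y$ from the second.

| Row | First type | Second type | New words |
|---|---|---|---|
| 1 | contains $55$ | contains $11$ | $5\vert1,\ \ 5\vert1$ |
| 2 | contains $44$ | contains $22$ | $4\vert2,\ \ 4\vert2$ |
| 3 | $544$ | contains $111$ | $5\vert1,\ \ 4\vert11$ |
| 4 | $4441$ | contains $111$ | $41\vert1,\ \ 4\vert11$ |
| 5 | $44444$ | contains $111$ | $4\vert11,\ \ 444\vert1$ |
| 6 | $4441$ | contains $55$ | $1\vert5,\ \ 44\vert5$ |
| 7 | $44444$ | contains $55$ | $44\vert5,\ \ 44\vert5$ |
| 8 | $5555$ | $321$ | $5\vert1,\ \ 55\vert3$ |
| 9 | $44444$ | $321$ | $4\vert2,\ \ 444\vert1$ |

We must check that the entries of each new word can be chosen in distinct positions. In Row 6, give the $1$ a $5$ in another position, and give the other $5$ two of the three fours.

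For the other rows, use the following case of Hall's theorem. Suppose that one word has $n$ entries with the same symbol, and that $X_1,X_2$ are disjoint sets of entries of the other word. If $n_1+n_2\le n$ and $n_j+|X_j|\le n$ for $j=1,2$, then there are disjoint sets of $n_1$ and $n_2$ of the equal symbols that avoid the positions of $X_1$ and $X_2$, respectively.

Call a type *long* if it has at least three entries. By Rows 1–5, the only long nonwrapping types that can occur are $411$, $222$, and $321$.

**Case 1: The type $321$ does not occur.** If no occurring type contains $55$, Row 2 leaves only the long types $411$, $544$, $4441$, and $44444$. Then $\pi_2$ in every block is a perturbation.

Otherwise, Rows 1, 2, 6, and 7 confine the long types to $\{553,5555,544\}$ or to $\{553,5555,222\}$. Then $\pi_3$ or $\pi_4$, respectively, in every block is a perturbation. In each case, $f$ is on our list.

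In the remaining cases $321$ occurs, so $5555$ and $44444$ do not.

**Case 2: All threes in long tight words have the same position $i$.** Take a tight word of type $321$ and a regular position $r$ that it does not use. Moving its $3$ to position $r$ gives a word that is not tight. Hence $f_i(3)<\pi(3)$.

By saturation, the $3$ in position $r$ belongs to a tight word, necessarily of type $33$. Its other position $l$ satisfies $f_l(3)=1-\pi(3)$. Since $f_i(3)+f_l(3)<1$, we must have $l=i$. Thus $f_i(3)<1/2$, and $f_j(3)>1/2$ for $j\ne i$. Every tight word of type $33$ therefore uses position $i$.

If no occurring type contains $44$, the long types are among $321$, $553$, and $222$. Take $\pi_5$ in every block, but change the value at $3$ in block $i$ to $1$. This tuple has value $9$ on all tight words. Its block $i$ is $9-\pi_5(6-\,\cdot)$, so $f$ is a translate of (4) with $\pi=\pi_5$.

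Otherwise, the long types are among $321$, $411$, $553$, $544$, and $4441$. Take $(0,2,4,6,1,3,5)$ in every block, but change the value at $3$ in block $i$ to $-1$. This tuple has value $5$ on all tight words. It has coefficients of both signs, so it is not a multiple of $f$. This is a contradiction.

**Case 3: The threes in long tight words occupy more than one position.** Any tight words of types $553$ and $321$ have their threes in the same position, since otherwise $3|3$ and $5|1$ contradict (E). Hence $553$ does not occur.

So there is a tight word $V$ of type $544$ or $4441$, and the long types are among $321$, $411$, $544$, and $4441$. Moreover, two tight words of type $321$ have their threes in different positions. In one of them, say $U$, the $3$ costs at least $1/2$.

In any tight word of type $544$ or $4441$, the entry other than the fours has the same position as the $1$ of any tight word of type $321$. Otherwise we could form $5|1$ and $4|2$, or $41|1$ and $4|2$. Call this common position $i$, and put $\eta=f_i(1)$.

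The $2$ in $U$ costs at most $1/2-\eta$. Hence $\eta\leq 1/2$, and the symbol $4$ costs at least $1/2+\eta$ in all but at most one position. Let the cheapest $4$ of $V$ have cost $\omega$ and position $l\ne i$. We claim that, for $j\ne i$,
$$f_j(5)\ge1-\eta\ge\tfrac12,\qquad f_j(1)\ge\tfrac12+\eta+\omega.\tag{10}$$
The first bound follows from words of type $51$. For the second, distinguish the two types of $V$.

- If $V$ has type $544$, then $f_i(5)\le1/2-\eta-\omega$. Words of type $51$ give the bound.
- If $V$ has type $4441$, its two more expensive fours cost at least $1/2+\eta$ each. So $\eta=\omega=0$, and both cost exactly $1/2$. One of them avoids position $j$. Together with ones in positions $i$ and $j$, it forms a word of type $411$, which gives the bound.

We deduce that a word of type $51$ or $411$ costs more than $1$ if its symbols $1$ and $5$ all avoid position $i$. If $\eta+\omega>0$, this follows from (10). If $\eta=\omega=0$, then also $f_j(5)\ge1$ for $j\ne i$ and $f_j(1)\ge1$ for $j\notin\{i,l\}$, and it follows again.

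Consequently, the tuple
$$\delta_i=(0,-1,5,4,3,2,8),\qquad\delta_j=(0,6,5,4,3,9,8)\quad(j\ne i)$$
has value $8$ on all tight words. It has coefficients of both signs, a contradiction.

### C. The Case $|Z|>(p+1)/2$

Here $|Z|=p-1$, or $p=7$ and $|Z|=5$. Call the sets $Z_i$ *short* if, in some normalization,
$$b=p-1,\qquad Z=[0,n],\qquad n=\sum_i\max Z_i\le p-2,$$
where the last sum is taken in $\mathbb Z$. If $|Z|=p-1$, the condition $\sum_i\max Z_i\le p-2$ implies the others.

**Step 1: The sets are not short.** Suppose that they are. Words of cost zero have integer sum less than $p$, so tight words are reduced. In a tight word of wrapping type, every entry costs less than $1$, because the other entries have integer sum at least $p$.

If $f_i(g)<1$, then no word of cost zero and sum $b-g$ avoids position $i$. As $1\in Z$, some entry $1$ has cost zero. So the symbol $p-2$ can cost less than $1$ only in that position. This excludes $333$, $553$, and $5555$.

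For $p=7$, we also have $2\in Z$. If some entry $2$ has cost zero, then $4$ costs less than $1$ in at most one position. Otherwise two entries $1$ have cost zero. Then $5$ never costs less than $1$, and $4$ does so in at most two positions. Either way, $544$, $4441$, and $44444$ are excluded.

No wrapping type occurs, so every block is a positive multiple of $(0,1,\dots,p-1)$. This contradicts the existence of an entry of cost zero.

**Step 2: If sets containing $0$ have sum $[0,n]$ with $n\le p-3$, then their maxima add up to $n$.** Divide the sets into two groups, with sums $A,B\subseteq[0,n]$. We claim that $\max A+\max B<p$.

Otherwise $p=7$ and $n=4$, and we may assume that $4\in B$ and that $A$ contains $3$ or $4$. Then $A\subseteq\{0,3,4\}$, while $B$ is contained in $\{0,1,4\}$ or in $\{0,3,4\}$. In both cases $2\notin A+B$, a contradiction.

By the claim and induction, all partial integer sums of the maxima are less than $p$. No reduction modulo $p$ takes place, and the statement follows.

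**Step 3: The classification.** If $p=7$ and $|Z|=5$, we can normalize so that $Z=[0,4]$ and $b=6$. By Step 2 the sets are short, which is impossible. Hence $|Z|=p-1$. Let $Z_1,\dots,Z_\nu$ be the sets with at least two elements. If $\nu=1$, the sets are short.

Suppose that $\nu\ge3$. The Cauchy–Davenport inequality $|A+B|\ge\min(p,|A|+|B|-1)$ gives $\sum(|Z_i|-1)\le p-2$. So we may assume $Z_1=\{0,1\}$. The set $R=Z_2+\dots+Z_\nu$ satisfies $3\le|R|\le p-2$.

If $|R|=p-2$, then $|R+\{0,1\}|=|R|+1$, so $R$ is an interval. By Step 2 the sets are short. This leaves $p=7$ and $|R|\le4$, with two possibilities.

- There are exactly three sets, all of size two. Up to sign, their differences lie in $\{1,2,3\}$. They are not all distinct, because $\{0,1\}+\{0,2\}+\{0,3\}=\mathbb F_7$. After rescaling and translating, the sets are $\{0,1\}$, $\{0,1\}$, $\{0,a\}$ with $a\le3$. They are short.
- We have $\sum_{i\ge2}(|Z_i|-1)=3$. After relabeling and rescaling, $Z_2=\{0,1\}$. The sum $Z_3+\dots+Z_\nu$ has at least three elements, and adding $Z_2$ gives at most four. So it is an interval, and we can arrange $R=[0,3]$ and $Z_1=\{0,a\}$ with $a\le3$. Since $Z\ne\mathbb F_7$, we have $a\le2$. By Step 2 the sets are short.

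Therefore $\nu=2$. For $j\ge3$ and $g\ne0$, we have $b-g\in Z_1+Z_2$, so $f_j(g)=1$.

Suppose that $0<f_1(g)<1$. Then $(g,b-g,0,\dots,0)$ is the only tight word with $c_1=g$. It follows that $0<f_2(b-g)<1$, so it is also the only tight word with $c_2=b-g$. Setting $\delta_1(g)=1$, $\delta_2(b-g)=-1$, and all other values to zero gives a perturbation that is not a multiple of $f$. Hence $f_1$, and likewise $f_2$, takes only the values $0$ and $1$.

Validity and saturation now give $Z_2=\mathbb F_p\setminus(b-Z_1)$. If $Z_1$ is an arithmetic progression, then $Z_2$ is one with the same difference, and the sets are short. Otherwise $p=7$ and one of the two sets is a translate of $\pm\{1,2,4\}$. Then $f$ is a translate of (9). ∎

## Appendix B: Proof of Theorem 4

### A. The Upper Bound

Let $f$ be saturated and normalized with $T=1$. Let $I$ be its set of exceptional positions.

An *$i$-word* is a triple $(a,g,w)$ with $a,g\in G$, $w\in G^d$, $w_i=0$, and $a+g+\sum_jw_j=b$. Its cost is $f_i(a)+f_i(g)+f(w)$. For $i\in I$, some $a$ satisfies $f_i(a)<\pi(a)=1-h(b-a)$. So there is an $i$-word of cost less than $1$.

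Increase all values $f_j(g)$ with $g\ne0$ slightly, so that they become linearly independent over $\mathbb Q$. Words of sum $b$ still cost at least $1$, and each $i\in I$ still has an $i$-word of cost less than $1$. Saturation is not needed from here on. For each $a$ there is now a unique cheapest word $u(a)$ of sum $b-a$.

For each $i\in I$, fix a cheapest $i$-word $(a,g,w)$. Neither $a$ nor $g$ is $0$ or $b$. Also $a\ne g$, since in characteristic two $w$ would otherwise have sum $b$. By minimality, $u(a)$ is $w$ with $g$ inserted in position $i$, and $u(g)$ is $w$ with $a$ inserted there.

Join $a$ and $g$ by an edge labeled $i$, and consider the graph formed by these $|I|$ edges. Crossing edge $i$ changes coordinate $i$ of $u$ and no other. The labels are distinct, so the graph is a forest. For a vertex $v$, let $\mu(v)$ be the minimum of $f_i(v)$ over the edges $i$ at $v$. Then $\mu(v)+f(u(v))<1$.

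Let $v'\ne v$ lie in the component of $v$, and let $j$ be the last edge on the path from $v$ to $v'$. Coordinate $j$ is unchanged before that edge is crossed, so
$$u(v)_j=v'.\tag{11}$$
Hence $\mu(v)+\mu(v')<1$. Delete a vertex with largest $\mu$ from each component. Exactly $|I|$ vertices remain, and all have $\mu<1/2$.

Suppose that both $v$ and $v+b$ remain. Since $\mu(v)+\mu(v+b)<1$, these two minima are attained in the same position $i$. The chosen $i$-word is then $(v,v+b,w)$, up to order, and $w=0$ by minimality. So $u(v)$ has the single nonzero symbol $v+b$. By (11), the component is $\{v,v+b\}$. But one of its vertices was deleted, a contradiction.

Thus the remaining vertices lie in distinct pairs $\{v,v+b\}\ne\{0,b\}$, and $|I|\le q/2-1$.

### B. The Lower Bound

Let $q\ge16$ and fix $b\ne0$. Take one position for each pair $\{a,a+b\}\ne\{0,b\}$, and one further position. In every position, give $0$ cost $0$ and $b$ cost $3$. Every other symbol costs $1$ in the position of its own pair and $2$ elsewhere.

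A word of sum $b$ costs at least $3$. This is clear if it has one nonzero symbol or at least three. If it has two, they belong to the same pair, so they cannot both cost $1$.

The following words are tight: a single $b$, and a symbol $a$ in the position of its pair together with $a+b$ in any other position. They show that the tuple is saturated. The last block is subadditive, so it is the modulus. The other $q/2-1$ blocks are exceptional.

Let $\delta$ be a perturbation. We may assume that $\delta_i(0)=0$ and that $\delta$ vanishes on tight words. For $a\notin\{0,b\}$, let $\phi(a)$ be the value of $\delta$ at the symbol $a+b$ in the position of its pair.

Let $W$ be a three-dimensional $\mathbb F_2$-subspace that does not contain $b$. If nonzero $a,a',a''\in W$ have sum zero, the symbols $a+b$, $a'+b$, $a''+b$ in their own positions form a tight word. Hence
$$\phi(a)+\phi(a')+\phi(a'')=0.$$
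The incidence matrix of the Fano plane is nonsingular over $\mathbb R$, so $\phi$ vanishes on $W\setminus\{0\}$. Since $q\ge16$, every $a\notin\{0,b\}$ lies in such a subspace.

Thus $\delta$ vanishes wherever the cost is $1$, and the tight words listed above give $\delta=0$. The tuple defines a facet of index $q$ with $q/2-1$ exceptional blocks. The asymptotic count follows from (3). ∎
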